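\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{problem*}{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{claim*}{Claim}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\left\Vert #1\right\Vert}
\newcommand{\nnorm}[1]{\lvert\!|\!| #1|\!|\!\rvert}

\title{Uniformity of Order $k$ Implies Infinite Sumsets\\ of $k$ Arbitrary Lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}

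\begin{document}
\maketitle

\begin{abstract}
Kra, Moreira, Richter, and Robertson conjectured that if a set of integers is uniform of order $k$, then for any $k$ prescribed lengths it contains all sums of these lengths formed from distinct elements of one infinite set. We prove this conjecture, as well as a stronger conjecture of Radi\'c in which each length has its own target set. More generally, for every pattern of sums formed from finitely many infinite sets, we find the exact order of uniformity that forces the pattern. It is the degree needed to interpolate on an associated finite set of lattice points. The proof rests on a mean ergodic theorem that holds on every fibre of a Furstenberg joining.
\end{abstract}

\section{Introduction and main results}

\subsection{Introduction}
For $B\subset\N$ and $\ell\in\N$, let $B^{\oplus\ell}$ be the set of sums of $\ell$ distinct elements of $B$, and let $B^{\oplus 0}:=\{0\}$. Several conjectures of Erd\H{o}s on infinite sumsets in a set $A\subset\N$ of positive upper density have been settled in recent years. Moreira, Richter, and Robertson \cite{MRR} showed that $A$ contains the sum of two infinite sets. Kra, Moreira, Richter, and Robertson extended this to any number of summands \cite{KMRR1} and found a shift of $B^{\oplus 2}$ in $A$ with $B$ infinite \cite{KMRR2}. They then proved in \cite{KMRR4} that for every $k$ some shift of $B\cup B^{\oplus2}\cup\dots\cup B^{\oplus k}$ lies in $A$.

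The odd numbers show that a shift is needed. There are also obstructions of higher order, which come from sets such as $\{n\colon n^2\alpha\in I\}$, where $\alpha$ is irrational and $I$ is an arc in $\T=\R/\Z$. The local uniformity seminorms $\norm{\cdot}_{U^k(\Phi)}$ of Host and Kra \cite{HK09} detect structure of this kind, so one expects that a set which is $U^k(\Phi)$-uniform (see Definition~\ref{D:uniform}) needs no shift. Conjecture~3.26 of \cite{KMRR3} makes this precise. It predicts that the order of uniformity required depends only on the number of lengths involved and not on their size. Radi\'c \cite{R} settled the case of the lengths $1,\dots,k$, treated related patterns indexed by the vertices of a cube, and proposed a version of the conjecture with $k$ different target sets \cite[Conjecture~1]{R}. For general lengths $\ell_1<\dots<\ell_k$, the case of consecutive lengths applies only to sets that are uniform of order $\ell_k$. We prove both conjectures.

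\begin{theorem*}
Let $k\geq 2$. A set that is uniform of order $k$ contains $B^{\oplus \ell_1}\cup\dots\cup B^{\oplus \ell_k}$ for some infinite $B$, whatever the lengths $\ell_1,\dots,\ell_k\in\N$.
\end{theorem*}

The difficulty can be described dynamically. Uniformity of order $k$ determines the distribution of $(T^{\ell_1n}x,\dots,T^{\ell_kn}x)$ for almost every point $x$ of an associated system. But since no shift is allowed, we must start from one prescribed point, and that point may be exceptional. For example, let $T(x,y)=(x+\alpha,y+2x+\alpha)$ on $\T^2$. The second coordinates of $T^{2n}(x,y)$ and $T^{3n}(x,y)$ are jointly equidistributed when $x$ is irrational. At the origin, which is the point that produces the sets $\{n\colon n^2\alpha\in I\}$, they are $4n^2\alpha$ and $9n^2\alpha$, and so they lie on a circle in $\T^2$. The measures used in \cite{KMRR4} are built from the orbit of the prescribed point in a pronilfactor, and they inherit this degeneracy.

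We work instead with the limit of the measures attached to nearby typical points. The proof has three parts.
\begin{enumerate}
\item On a pronilsystem, the Furstenberg joining has a continuous disintegration over its initial coordinate. We show that the invariant functions of the joining also vary continuously from fibre to fibre (Proposition~\ref{P:invariant}). This lets us transfer almost everywhere statements about them to every fibre.

\item We deduce a mean ergodic theorem on the fibre over the prescribed point (Proposition~\ref{P:ergodic}). Invariant functions do not distinguish a pattern from its translates, and so we obtain a recurrence property (Proposition~\ref{P:recurrence}). Iterating it produces the infinite sets.

\item A commutator computation identifies the order of uniformity that controls the joining (Proposition~\ref{P:complexity}).
\end{enumerate}
Continuous disintegrations and continuous ergodic decompositions were used in \cite{KMRR1,KMRR2} for cubes and for three-term progressions. The iteration in the second part is that of the progressive measures of \cite{KMRR4}. The new point is that the continuity needed holds for all patterns, and that it follows from Baire's theorem and minimality. We do not use the sumset theorems quoted above.

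\subsection{Main results}
The notions used below are defined in Section~\ref{S:background}. We write $\N_0:=\N\cup\{0\}$ and $[N]:=\{1,\dots,N\}$.

\subsubsection{Sums from one infinite set}
\begin{theorem}\label{T:one}
Let $k\geq 2$, let $\Phi$ be a F{\o}lner sequence in $\N$, and let $A_1,\dots,A_k\subset\N$ be $U^k(\Phi)$-uniform. Then for all distinct $\ell_1,\dots,\ell_k\in\N$ there is an infinite set $B\subset\N$ such that
$$
B^{\oplus\ell_i}\subset A_i,\qquad i=1,\dots,k.
$$
\end{theorem}

\begin{remarks}
$\bullet$ Translates of a uniform set are uniform, so one may take $A_i=(A-t_i)\cap\N$ with arbitrary $t_i\in\Z$.

$\bullet$ For no choice of the lengths can $U^k$ be replaced by $U^{k-1}$, even when $A_1=\dots=A_k$ (see Section~\ref{SS:necessity}). The statement fails for $k=1$, since the odd numbers are uniform of order $1$.

$\bullet$ It is not enough for the seminorms to be small. Let $p$ be a large prime and let $S\subset\Z/p\Z$ be a random set of density about $1/2$. Let $A_1$ and $A_2$ be the preimages in $\N$ of $S$ and of the complement of $\{2x\colon x\in S\}$. The seminorms in question are then small. However, any infinite $B\subset A_1$ has two elements that are congruent modulo $p$, and their sum is not in $A_2$.
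\end{remarks}

\subsubsection{Sums from several infinite sets}
A \emph{pattern} is a finite non-empty set $V\subset\N_0^d\setminus\{0\}$. For $\mathbf B=(B_1,\dots,B_d)$ and $v\in\N_0^d$, let
$$
\mathbf B^{\oplus v}:=B_1^{\oplus v_1}+\dots+B_d^{\oplus v_d}.
$$

\begin{theorem}\label{T:several}
Let $V\subset\N_0^d\setminus\{0\}$ be a pattern and let $s\geq2$. The following are equivalent.
\begin{enumerate}
\item[(i)] For every F{\o}lner sequence $\Phi$ in $\N$ and all $U^s(\Phi)$-uniform sets $A_v$, $v\in V$, there are pairwise disjoint infinite sets $B_1,\dots,B_d\subset\N$ with $\mathbf B^{\oplus v}\subset A_v$ for every $v\in V$.
\item[(ii)] Every function $V\cup\{0\}\to\mathbb Q$ is the restriction of a polynomial with rational coefficients and degree at most $s$.
\end{enumerate}
\end{theorem}

\begin{remarks}
$\bullet$ Condition (ii) holds whenever $|V|\leq s$, because the indicator of any point of $V\cup\{0\}$ is the restriction of a product of $|V|$ affine functions. Thus Theorem~\ref{T:one} follows from the case $d=1$.

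$\bullet$ For $d\geq2$ the number of conditions can far exceed $s$. For instance, (ii) holds for the set of all non-zero $v\in\N_0^d$ with $v_1+\dots+v_d\leq s$, and for each of its dilates.
\end{remarks}

\subsubsection{From multiple averages to infinite sumsets}
Both results come from a dynamical statement that involves no uniformity assumption.

\begin{theorem}\label{T:dynamical}
Let $(X,\mu,T)$ be an ergodic system and let $a\in X$ satisfy $\mu(\omega(a))=1$. Let $V\subset\N_0^d\setminus\{0\}$ be a pattern, let $E_v\subset X$, $v\in V$, be open sets, and let
$$
\Lambda:=\lim_{N\to\infty}\E_{n\in[N]^d}\prod_{v\in V}T^{v\cdot n}\one_{E_v}\quad\text{in }L^2(\mu).
$$
\begin{enumerate}
\item[(i)] If $\Lambda\geq c$ almost everywhere for some $c>0$, then there are pairwise disjoint infinite sets $B_1,\dots,B_d\subset\N$ such that $T^ba\in E_v$ for all $v\in V$ and $b\in\mathbf B^{\oplus v}$.
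\item[(ii)] If $\int\Lambda\,d\mu>0$, then the same conclusion holds with $T^ta$ in place of $a$, for a syndetic set of $t\in\N$.
\end{enumerate}
\end{theorem}

\begin{remark}
Part (ii) with $V=[k]$, together with Furstenberg's multiple recurrence theorem \cite{Fu}, gives another proof of the density finite sums theorem of \cite{KMRR4}.
\end{remark}

\subsection{A problem}
Suppose that all target sets in Theorem~\ref{T:several} are required to be equal. Then the construction of Section~\ref{SS:necessity} shows only that the indicator of $0$ must be interpolated. For $d=1$ this is equivalent to (ii), but for $d\geq 2$ it is weaker.

\begin{problem*}
Let $s\geq2$, and suppose that some polynomial of degree at most $s$ vanishes on $V$ but not at $0$. Does every $U^s(\Phi)$-uniform set contain $\bigcup_{v\in V}\mathbf B^{\oplus v}$ for some infinite sets $B_1,\dots,B_d$?
\end{problem*}

\section{Background, notation, and tools}\label{S:background}
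Functions are real valued unless stated otherwise.

\subsection{Averages}
We write $\E_{n\in F}$ for the average over a finite non-empty set $F$. A sequence $\Phi=(\Phi_N)$ of finite non-empty subsets of $\N$ or of $\Z^d$ is a \emph{F{\o}lner sequence} if $|\Phi_N\triangle(\Phi_N+h)|/|\Phi_N|\to0$ for every $h$.

Let $(c(n))_{n\in\Z^d}$ be a bounded sequence in a Banach space. If its averages converge along every F{\o}lner sequence, we call the common limit its \emph{mean} and denote it by $\E_{n\in\Z^d}\,c(n)$. The mean is unchanged by automorphisms of $\Z^d$. If $c\colon\Z\times\Z^d\to\R$ has a mean, and so does $c(h,\cdot)$ for every $h$, then
\begin{equation}\label{E:fubini}
\lim_{M\to\infty}\E_{h\in[M]}\,\E_{n\in\Z^d}\,c(h,n)=\E_{(h,n)\in\Z^{d+1}}\,c(h,n).
\end{equation}
To see this, use the F{\o}lner sequence $[M]\times[N_M]^d$ with $N_M$ growing fast enough.

\subsection{Systems and seminorms}
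A \emph{system} $(X,\mu,T)$ consists of a compact metric space, a homeomorphism $T$ of it, and an invariant Borel probability measure $\mu$. We write $Tf:=f\circ T$, and $\I$ for the $\sigma$-algebra of invariant sets. The letter $T$ also denotes the transformation on a factor and the diagonal transformation on a Cartesian power. Factor maps act on Cartesian powers coordinatewise.

The set of limit points of $(T^na)_{n\in\N}$ is denoted by $\omega(a)$. The point $a$ is \emph{generic for $\mu$ along $\Phi$} if $\E_{n\in\Phi_N}f(T^na)\to\int f\,d\mu$ for all $f\in C(X)$.

The Host--Kra seminorms of $f\in L^\infty(\mu)$ are given by
$$
\nnorm{f}_{s}^{2^s}=\lim_{H\to\infty}\E_{h\in[H]^s}\int\prod_{\epsilon\in\{0,1\}^s}T^{\epsilon\cdot h}f\,d\mu .
$$
For ergodic $\mu$ the limit exists and is non-negative \cite{HK05}. By bounded convergence, for general $\mu$ it is the integral of the corresponding quantities over the ergodic components.

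\subsection{Uniform sets}
Let $\Phi$ be a F{\o}lner sequence in $\N$. A bounded sequence $f\colon\N\to\R$ \emph{admits correlations along $\Phi$} if the averages over $\Phi_N$ of every finite product of its shifts converge. In this case, following \cite{HK09}, we let
$$
\norm{f}_{U^s(\Phi)}^{2^s}:=\lim_{H\to\infty}\E_{h\in[H]^s}\lim_{N\to\infty}\E_{n\in\Phi_N}\prod_{\epsilon\in\{0,1\}^s}f(n+\epsilon\cdot h).
$$

\begin{definition}\label{D:uniform}
A set $A\subset\N$ is \emph{$U^s(\Phi)$-uniform} if $\one_A$ admits correlations along $\Phi$, its density $\delta:=\lim_N\E_{n\in\Phi_N}\one_A(n)$ is positive, and $\norm{\one_A-\delta}_{U^s(\Phi)}=0$.
\end{definition}

\begin{lemma}\label{L:correspondence}
Let $A_v$, $v\in V$, be finitely many $U^s(\Phi)$-uniform sets with densities $\delta_v$. Then there are an ergodic system $(X,\mu,T)$, a point $a\in X$ with $\mu(\omega(a))=1$, and open sets $E_v\subset X$ such that
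$$
A_v=\{n\in\N\colon T^na\in E_v\}\quad\text{and}\quad\nnorm{\one_{E_v}-\delta_v}_s=0,\qquad v\in V.
$$
\end{lemma}

\begin{proof}
Let $T$ be the shift on $X=(\{0,1\}^V)^\Z$. Let $a(n):=(\one_{A_v}(n))_{v\in V}$ and $E_v:=\{x\colon x(0)_v=1\}$. A weak-star limit point $\nu$ of the measures $\E_{n\in\Phi_N}\delta_{T^na}$ is invariant, and it is supported on $\omega(a)$ because $|\Phi_N|\to\infty$. With respect to $\nu$ we have $\nnorm{\one_{E_v}-\delta_v}_s=\norm{\one_{A_v}-\delta_v}_{U^s(\Phi)}=0$. Hence almost every ergodic component $\mu$ of $\nu$ has the required properties.
\end{proof}

\subsection{Nilsystems}\label{SS:nil}
For a group $G$, let $G_1:=G$ and $G_{j+1}:=[G,G_j]$. An \emph{$r$-step nilmanifold} is a space $G/\Gamma$, where $G$ is a second countable Lie group with $G_{r+1}$ trivial and $\Gamma$ is a discrete cocompact subgroup. Together with its Haar measure and the translation by an element $t\in G$, it forms an \emph{$r$-step nilsystem}.

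For an ergodic nilsystem we may and do assume that $G$ is generated by $t$ and the identity component $G^0$. Then for $j\geq2$ the group $G_j$ is closed and connected, $G_j\Gamma$ is closed, and $G/G_j\Gamma$ is a $(j-1)$-step nilsystem (see \cite[Section~4]{BHK} and \cite{L1}). We need the following description of orbit closures.

\begin{theorem}[see Leibman {\cite[Section~2]{L1}}]\label{T:orbits}
Let $\Z^k$ act on a nilmanifold $G/\Gamma$ through commuting elements $t_1,\dots,t_k\in G$, and let $Y$ be the orbit closure of a point $y$. Then $Y=Hy$ for a closed subgroup $H$ of $G$ that contains $t_1,\dots,t_k$. The action of $\Z^k$ on $Y$ has exactly one invariant probability measure, and this measure is $H$-invariant.
\end{theorem}

A \emph{pronilsystem} $(Z,m,T)$ is a topological inverse limit of a sequence of ergodic nilsystems. It is minimal, distal, and uniquely ergodic, and in particular $m$ has full support \cite{HK18}. By Theorem~\ref{T:orbits} and uniform approximation, if $F$ is a continuous function on a finite power of $Z$, then $\E_{n\in\Z}F(T^ny)$ exists at \emph{every} point $y$.

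\subsection{Characteristic factors and Furstenberg joinings}
The next statement combines the structure theorem of \cite{HK05}, in its topological form \cite{HK18}, with the main results of \cite{L2}.

\begin{theorem}[Host, Kra; Leibman]\label{T:HK}
Let $(X,\mu,T)$ be an ergodic system and let $d,k\in\N$. There is a measurable factor map $\pi$ onto a pronilsystem $(Z,m,T)$ with the following property. For every set $V\subset\Z^d\setminus\{0\}$ with $|V|\leq k$ and all $f_v\in L^\infty(\mu)$, the mean
$$
\E_{n\in\Z^d}\prod_{v\in V}T^{v\cdot n}f_v
$$
exists in $L^2(\mu)$, and it is unchanged when each $f_v$ is replaced by $\E(f_v|Z)\circ\pi$.

Moreover, a function $f$ with $\nnorm{f}_s=0$ has zero conditional expectation on every factor of $X$ that is an $(s-1)$-step nilsystem.
\end{theorem}

Let $Q\subset\Z^d$ be a finite set containing $0$, and put $Q^*:=Q\setminus\{0\}$. We write $\bigotimes_v f_v$ for the function $(x_v)\mapsto\prod_v f_v(x_v)$. The \emph{Furstenberg joining} $\mu_Q$ is the $T$-invariant measure on $X^Q$ defined by
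\begin{equation}\label{E:joining}
\int\bigotimes_{v\in Q}f_v\,d\mu_Q=\E_{n\in\Z^d}\int\prod_{v\in Q}T^{v\cdot n}f_v\,d\mu,\qquad f_v\in C(X).
\end{equation}
All its marginals equal $\mu$, so \eqref{E:joining} extends to bounded Borel functions $f_v$. We define $m_Q$ on $Z^Q$ in the same way. Then $\pi_*\mu_Q=m_Q$, and if $|Q|\leq k$, then
\begin{equation}\label{E:lift}
\int\bigotimes_{v\in Q}f_v\,d\mu_Q=\int\bigotimes_{v\in Q}\E(f_v|Z)\,dm_Q.
\end{equation}

\section{Fibres of the Furstenberg joining of a pronilsystem}\label{S:fibres}
Throughout this section $(Z,m,T)$ is a pronilsystem and $Q=\{0,\dots,L\}^d$ with $L\in\N$. Points of $Z^Q$ are written $y=(y_v)_{v\in Q}$.

\subsection{A continuous disintegration}
\begin{lemma}\label{L:xi}
There is a weak-star continuous family $(\xi_z)_{z\in Z}$ of probability measures on $Z^Q$ with $\int\xi_z\,dm(z)=m_Q$, such that for every $z\in Z$:
\begin{enumerate}
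\item[(a)] $\xi_z$ is concentrated on $\{y\colon y_0=z\}$;
\item[(b)] $T_*\xi_z=\xi_{Tz}$;
\item[(c)] for $v\in Q^*$, the distribution of $y_v$ under $\xi_z$ is at most $L\cdot m$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first show that for $F\in C(Z^Q)$, the conditional expectation of $F$ given $y_0$, taken with respect to $m_Q$, has a continuous version $PF\in C(Z)$.

Suppose that $Z=G/\Gamma$ is a nilsystem. Let $(h,n)\in\Z^{d+1}$ act on $Z^Q$ by $(y_v)\mapsto(T^{h+v\cdot n}y_v)$, and let $Y$ be the orbit closure of a point of the diagonal. Since $Z$ is minimal, $Y$ contains the whole diagonal. So $m_Q$ is an invariant measure on $Y$, and by Theorem~\ref{T:orbits} it is the only one. Let $H\subset G^Q$ be the group given by that theorem. It acts transitively on $Y$, and hence it acts transitively on $Z$ through the coordinate $0$.

Fix $z^\circ\in Z$. Its stabilizer in $H$ is nilpotent, hence amenable, so it preserves a probability measure $\rho$ on the compact set $\{y\in Y\colon y_0=z^\circ\}$. For $g\in H$, put $\rho_{g_0z^\circ}:=g_*\rho$. This is well defined. The map $z\mapsto\rho_z$ is continuous because the orbit map $H\to Z$ is open. The measure $\int\rho_z\,dm(z)$ on $Y$ is $H$-invariant, so it equals $m_Q$. Thus $PF(z)=\int F\,d\rho_z$ is a continuous version.

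For a general pronilsystem, \eqref{E:joining} shows that the conditional expectation of $\bigotimes f_v$ given $y_0$ is
$$
f_0\cdot\E_{n\in\Z^d}\prod_{v\in Q^*}T^{v\cdot n}f_v.
$$
If the $f_v$ are continuous functions on one of the nilsystems that define $Z$, then this expression is computed in that nilsystem and has a continuous version. Such products span a dense subspace of $C(Z^Q)$. Conditional expectation does not increase the essential supremum and $m$ has full support, so the assertion follows for all $F$.

The map $P$ is linear and positive, and $P1=1$. We define $\xi_z$ by $\int F\,d\xi_z=PF(z)$. Properties (a) and (b) hold for almost every $z$, and hence for every $z$ by continuity.

For (c), let $f\in C(Z)$ be non-negative and let $q\leq L$ be the greatest common divisor of the coordinates of $v$. For almost every $z$ we have $\int f(y_v)\,d\xi_z=f'(z)$, where $f'$ is the conditional expectation of $f$ on the $T^q$-invariant sets. By ergodicity,
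$$
f'\leq\sum_{j=0}^{q-1}T^jf'=q\int f\,dm.
$$
By continuity, $\int f(y_v)\,d\xi_z\leq L\int f\,dm$ for every $z$.
\end{proof}

\subsection{Functions that are continuous across fibres}
\begin{definition}
Let $\CC$ be the set of bounded Borel functions $F$ on $Z^Q$ such that for every $\varepsilon>0$ there is $F'\in C(Z^Q)$ with
$$
\sup_{z\in Z}\norm{F-F'}_{L^2(\xi_z)}\leq\varepsilon.
$$
Let $\CC^T$ be the set of $F\in\CC$ with $TF=F$ everywhere.
\end{definition}

Here functions are not identified when they agree almost everywhere. We can truncate $F'$ so that $\sup|F'|\leq\sup|F|$, and therefore $\CC$ and $\CC^T$ are algebras. We record two further properties.
\begin{enumerate}
\item[(C1)] If $F\in\CC$, then $z\mapsto\int F\,d\xi_z$ is continuous, being a uniform limit of continuous functions. In particular, if $F\geq0$ and $\int F\,dm_Q=0$, then $\int F\,d\xi_z=0$ for every $z$.
\item[(C2)] If $f_v$, $v\in Q^*$, are bounded Borel functions on $Z$, then $\bigotimes_{v\in Q^*}f_v\in\CC$. This follows from Lemma~\ref{L:xi}(c) and the density of $C(Z)$ in $L^2(m)$.
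\end{enumerate}

\begin{lemma}\label{L:closed}
If $F\in\CC^T$, then $\norm{F}_{L^2(\xi_z)}=\norm{F}_{L^2(m_Q)}$ for every $z\in Z$. The algebra $\CC^T$ is closed under pointwise limits of uniformly bounded sequences.
\end{lemma}

\begin{proof}
The function $z\mapsto\int F^2\,d\xi_z$ is continuous by (C1) and invariant by Lemma~\ref{L:xi}(b). So it is constant, which proves the first assertion.

Let $F_j\in\CC^T$ be uniformly bounded and converge pointwise to $F$. Apply the first assertion to $F_j-F_{j'}$ and let $j'\to\infty$. We get $\norm{F_j-F}_{L^2(\xi_z)}=\norm{F_j-F}_{L^2(m_Q)}$ for every $z$, and the right side tends to $0$. Hence $F\in\CC^T$.
\end{proof}

\subsection{Invariant functions}
For $y\in Z^Q$, let $\nu_y$ be the probability measure defined by $\int F\,d\nu_y=\E_{n\in\Z}F(T^ny)$ for $F\in C(Z^Q)$ (see Section~\ref{SS:nil}). For a bounded Borel function $F$ on $Z^Q$, let
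$$
F^*(y):=\int F\,d\nu_y.
$$
Then $F^*$ is a bounded Borel function, it is invariant everywhere, and it is a version of $\E_{m_Q}(F|\I)$. For continuous $F$ the last assertion is the ergodic theorem, and it extends to all $F$ by taking bounded pointwise limits.

The function $F^*$ can be discontinuous even when $F$ is continuous. The next result shows that its discontinuities are not seen by the measures $\xi_z$.

\begin{proposition}\label{P:invariant}
For every bounded Borel function $F$ on $Z^Q$ we have $F^*\in\CC^T$. Consequently,
\begin{equation}\label{E:contraction}
\norm{F^*}_{L^2(\xi_z)}\leq\norm{F}_{L^2(m_Q)}\qquad\text{for every }z\in Z.
\end{equation}
\end{proposition}

\begin{proof}
By Lemma~\ref{L:closed}, the set of $F$ with $F^*\in\CC^T$ is closed under bounded pointwise limits. So we may assume that $F$ is continuous.

Let $\varepsilon>0$ and $F_N:=\E_{n\in[N]}T^nF$. The sets
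$$
D_M:=\{z\in Z\colon\norm{F_N-F_M}_{L^2(\xi_z)}\leq\varepsilon\text{ for all }N\geq M\},\qquad M\in\N,
$$
are closed. They cover $Z$, because $F_N\to F^*$ boundedly and everywhere. By Baire's theorem, some $D_M$ contains a non-empty open set $O$. Then $\norm{F^*-F_M}_{L^2(\xi_z)}\leq\varepsilon$ for $z\in O$. Since $F^*$ is invariant, Lemma~\ref{L:xi}(b) gives
$$
\norm{F^*-T^jF_M}_{L^2(\xi_z)}=\norm{F^*-F_M}_{L^2(\xi_{T^jz})}\leq\varepsilon\qquad\text{for }z\in T^{-j}O.
$$

By minimality, finitely many of the sets $T^{-j}O$ cover $Z$. Let $(\chi_j)$ be a continuous partition of unity subordinate to this cover, and let
$$
F'(y):=\sum_j\chi_j(y_0)\,F_M(T^jy).
$$
The function $F'$ is continuous, and by Lemma~\ref{L:xi}(a) we have $\norm{F^*-F'}_{L^2(\xi_z)}\leq\varepsilon$ for every $z$. Thus $F^*\in\CC^T$. The estimate \eqref{E:contraction} now follows from Lemma~\ref{L:closed}.
\end{proof}

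\section{Proof of the dynamical theorem}
In this section we prove Theorem~\ref{T:dynamical}. Choose $L$ with $V\subset Q:=\{0,\dots,L\}^d$, and put $E_v:=X$ for $v\in\N_0^d\setminus V$. Let $\pi\colon X\to Z$ be given by Theorem~\ref{T:HK} for sets of at most $2|Q|$ vectors in $\Z^{d+1}$. It then serves for $\Z^d$ as well.

\subsection{Step 1 (Making the factor map continuous)}
We first reduce to the case where $\pi$ is continuous and $a$ is generic for $\mu$ along a F{\o}lner sequence $\Psi$ in $\N$. This reduction goes back to \cite{HK09} (see also \cite{KMRR1}), and we recall the argument.

Let $\mu'$ be the image of $\mu$ under $x\mapsto(x,\pi(x))$. The system $(X\times Z,\mu',T)$ is isomorphic to $(X,\mu,T)$. By the pointwise ergodic theorem, there is $x\in\omega(a)$ such that $x':=(x,\pi(x))$ is generic for $\mu'$ along $([N])_{N\in\N}$. Choose a non-principal ultrafilter $p$ on $\N$ with $p\text{-}\lim T^na=x$. Since $Z$ is distal, the map $z\mapsto p\text{-}\lim T^nz$ is a bijection of $Z$ \cite{E}. Let $z$ be the preimage of $\pi(x)$ and let $a':=(a,z)$. Then $x'\in\omega(a')$.

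For each $N$, choose $n_N\in\N$ such that $T^{n_N+j}a'$ is within $1/N$ of $T^jx'$ for all $j\in[N]$. Then $a'$ is generic for $\mu'$ along $\Psi_N:=n_N+[N]$. We replace $X,\mu,a,E_v$ by $X\times Z,\mu',a',E_v\times Z$, and $\pi$ by the second projection.

\subsection{Step 2 (Lifting the fibre measures)}
Let $(\mu_z)_{z\in Z}$ be a Borel family of probability measures that disintegrates $\mu$ over $\pi$. For a bounded Borel function $f$ on $X$, let $\tilde f(z):=\int f\,d\mu_z$. This is a version of $\E(f|Z)$. For $x\in X$, define a probability measure on $X^Q$ by
$$
\sigma_x:=\int\delta_x\times\prod_{v\in Q^*}\mu_{y_v}\ d\xi_{\pi(x)}(y),
$$
where $\delta_x$ occupies the coordinate $0$. By Lemma~\ref{L:xi}(c), the values of $\mu_z$ on an $m$-null set of $z$ play no role in this definition.

For almost every $z$ the measure $\mu_z$ is concentrated on $\pi^{-1}(z)$. Hence, for every $x\in X$ and all bounded Borel functions $f_v$ on $X$ and $R$ on $Z^Q$,
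\begin{equation}\label{E:sigma}
\int\Big(\bigotimes_{v\in Q}f_v\Big)\,(R\circ\pi)\,d\sigma_x=f_0(x)\int\Big(\bigotimes_{v\in Q^*}\tilde f_v\Big)\,R\,d\xi_{\pi(x)}.
\end{equation}
By (C1) and (C2), the map $x\mapsto\sigma_x$ is weak-star continuous. Moreover,
\begin{equation}\label{E:properties}
\pi_*\sigma_x=\xi_{\pi(x)},\qquad T_*\sigma_x=\sigma_{Tx},\qquad\int\sigma_x\,d\mu(x)=\mu_Q.
\end{equation}
The first identity is a special case of \eqref{E:sigma}. The second follows from \eqref{E:sigma} and Lemma~\ref{L:xi}(b),(c), since $\widetilde{Tf}=T\tilde f$ almost everywhere. The third follows from \eqref{E:sigma} and \eqref{E:lift}.

By (C1) and (C2) again, the function
$$
\lambda(z):=\int\bigotimes_{v\in Q^*}\widetilde{\one_{E_v}}\,d\xi_z
$$
is continuous on $Z$. We have $\sigma_x(\prod_{v\in Q}E_v)=\lambda(\pi(x))$ for every $x$. By \eqref{E:joining} and \eqref{E:properties}, $\lambda\circ\pi=\Lambda$ almost everywhere.

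In case (i) of the theorem, it follows that $\lambda\geq c$ on all of $Z$, since $m$ has full support. In case (ii), the set $\{\lambda>0\}$ is open and non-empty, so by minimality it contains $\pi(T^ta)$ for a syndetic set of $t$. Every point $T^ta$ is generic for $\mu$ along $\Psi$. So in both cases it suffices to construct the sets $B_i$ under the assumption
\begin{equation}\label{E:start}
\sigma_a\Big(\prod_{v\in Q}E_v\Big)>0.
\end{equation}

\subsection{Step 3 (An ergodic theorem on one fibre)}
In general the measure $\sigma_a$ is not invariant, and it can be singular with respect to $\mu_Q$. Nevertheless, ergodic averages have the expected limit in $L^2(\sigma_a)$.

\begin{proposition}\label{P:ergodic}
Let $F\in C(X^Q)$, and let $R$ be a bounded Borel function on $Z^Q$ such that $\E_{\mu_Q}(F-R\circ\pi\,|\,\I)=0$. Then
$$
\lim_{N\to\infty}\E_{n\in\Psi_N}T^nF=R^*\circ\pi\qquad\text{in }L^2(\sigma_a).
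$$
\end{proposition}

\begin{proof}
Let $K\in C(X^Q)$ and $K_M:=\E_{h\in[M]}T^hK$. For fixed $M$, the averages $\E_{n\in\Psi_N}T^n(K-K_M)$ tend to $0$ uniformly. The function $x\mapsto\int K_M^2\,d\sigma_x$ is continuous and $a$ is generic along $\Psi$. So the Cauchy--Schwarz inequality and \eqref{E:properties} give
$$
\limsup_{N\to\infty}\norm{\E_{n\in\Psi_N}T^nK}_{L^2(\sigma_a)}^2\leq\lim_{N\to\infty}\E_{n\in\Psi_N}\int K_M^2\,d\sigma_{T^na}=\int K_M^2\,d\mu_Q.
$$
Letting $M\to\infty$ and using the mean ergodic theorem, we get
\begin{equation}\label{E:vdc}
\limsup_{N\to\infty}\norm{\E_{n\in\Psi_N}T^nK}_{L^2(\sigma_a)}\leq\norm{\E_{\mu_Q}(K|\I)}_{L^2(\mu_Q)}.
\end{equation}

Given $\varepsilon>0$, choose $S\in C(Z^Q)$ with $\norm{R-S}_{L^2(m_Q)}\leq\varepsilon$. For $K:=F-S\circ\pi$, the right side of \eqref{E:vdc} is at most $\varepsilon$. The averages $\E_{n\in\Psi_N}T^n(S\circ\pi)$ converge to $S^*\circ\pi$ boundedly and everywhere. Finally, \eqref{E:properties} and \eqref{E:contraction} give
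$$
\norm{S^*\circ\pi-R^*\circ\pi}_{L^2(\sigma_a)}=\norm{(S-R)^*}_{L^2(\xi_{\pi(a)})}\leq\varepsilon.
$$
Hence $\limsup_N\norm{\E_{n\in\Psi_N}T^nF-R^*\circ\pi}_{L^2(\sigma_a)}\leq2\varepsilon$.
\end{proof}

\subsection{Step 4 (Recurrence)}
Call a family $(U_v)_{v\in\N_0^d}$ of open subsets of $X$ \emph{good} if $U_v=X$ for $v\notin Q$ and $\sigma_a(\prod_{v\in Q}U_v)>0$. For a good family we have $a\in U_0$. Let $e_1,\dots,e_d$ be the standard basis of $\Z^d$.

\begin{proposition}\label{P:recurrence}
Let $(U_v)$ be a good family and let $i\in[d]$. Then the family $(U_v\cap T^{-b}U_{v+e_i})_{v\in\N_0^d}$ is good for infinitely many $b\in\N$.
\end{proposition}

\begin{proof}
Choose continuous functions $f_v\colon X\to[0,1]$ with $\{f_v>0\}=U_v$, taking $f_v=1$ for $v\notin Q$. Let $Q_i:=\{w\in Q\colon w_i\geq1\}$. Define two functions on $X^Q$ and two functions on $Z^Q$ by
$$
F:=\bigotimes_{v\in Q}f_v,\qquad F':=\bigotimes_{v\in Q}f_{v+e_i},\qquad \tilde F:=\bigotimes_{v\in Q^*}\tilde f_v,\qquad R:=\bigotimes_{w\in Q_i}\tilde f_w.
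$$
Note that $0\leq\tilde F\leq R\leq1$.

\begin{claim*}
We have $\E_{\mu_Q}(F'-R\circ\pi\,|\,\I)=0$.
\end{claim*}

To prove this, let $K=\bigotimes_{v\in Q}g_v$ with $g_v\in C(X)$. By the mean ergodic theorem, \eqref{E:joining}, and \eqref{E:fubini},
$$
\int\E_{\mu_Q}(F'|\I)\,K\,d\mu_Q=\E_{(h,n)\in\Z^{d+1}}\int\prod_{w\in Q_i}T^{h+(w-e_i)\cdot n}f_w\prod_{v\in Q}T^{v\cdot n}g_v\,d\mu.
$$
The automorphism $(h,n)\mapsto(h+n_i,n)$ turns the exponents in the first product into $h+w\cdot n$. The vectors $(1,w)$, $w\in Q_i$, and $(0,v)$, $v\in Q^*$, are distinct and non-zero, and there are at most $2|Q|$ of them. So by Theorem~\ref{T:HK} we may then replace each $f_w$ by $\tilde f_w\circ\pi$. Reversing the first computation, we see that the resulting mean equals $\int\E_{\mu_Q}(R\circ\pi|\I)\,K\,d\mu_Q$. The functions $K$ span a dense subspace of $L^2(\mu_Q)$, and the claim follows.

By Proposition~\ref{P:ergodic} and \eqref{E:sigma},
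\begin{equation}\label{E:limit}
\lim_{N\to\infty}\E_{b\in\Psi_N}\int F\cdot T^bF'\,d\sigma_a=f_0(a)\int\tilde F\,R^*\,d\xi_{\pi(a)}.
\end{equation}
We show that this limit is positive. Let $\psi$ be the indicator of $\{R^*=0\}$. It is the pointwise limit of $(1-R^*)^j$, so $\psi\in\CC^T$ by Proposition~\ref{P:invariant} and Lemma~\ref{L:closed}. Since $\psi$ is invariant,
$$
0\leq\int\tilde F\,\psi\,dm_Q\leq\int R\,\psi\,dm_Q=\int R^*\psi\,dm_Q=0.
$$
By (C2) we have $\tilde F\psi\in\CC$, and so (C1) gives $\int\tilde F\psi\,d\xi_{\pi(a)}=0$. In other words, $R^*>0$ at $\xi_{\pi(a)}$-almost every point where $\tilde F>0$. Because $(U_v)$ is good,
$$
f_0(a)\int\tilde F\,d\xi_{\pi(a)}=\int F\,d\sigma_a>0.
$$
Therefore the limit \eqref{E:limit} is positive.

It follows that $\int F\cdot T^bF'\,d\sigma_a>0$ for infinitely many $b\in\N$. The function $F\cdot T^bF'$ vanishes outside $\prod_{v\in Q}(U_v\cap T^{-b}U_{v+e_i})$, which completes the proof.
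\end{proof}

\subsection{Step 5 (Construction of the infinite sets)}
Let $i(1),i(2),\dots$ be a sequence in $[d]$ that takes each value infinitely often. By \eqref{E:start}, the family $U^{(0)}_v:=E_v$ is good. Proposition~\ref{P:recurrence} lets us choose $b_1<b_2<\cdots$ so that each of the families
$$
U_v^{(j)}:=U_v^{(j-1)}\cap T^{-b_j}U^{(j-1)}_{v+e_{i(j)}},\qquad v\in\N_0^d,
$$
is good. For a finite set $J\subset\N$, put $b_J:=\sum_{l\in J}b_l$ and $e_J:=\sum_{l\in J}e_{i(l)}$. By induction on $j$,
$$
U_v^{(j)}=\bigcap_{J\subset[j]}T^{-b_J}E_{v+e_J}.
$$
Since $a\in U_0^{(j)}$ for every $j$, we get $T^{b_J}a\in E_{e_J}$ for every finite $J$.

The sets $B_i:=\{b_l\colon i(l)=i\}$ are infinite and pairwise disjoint. The elements of $\mathbf B^{\oplus v}$ are exactly the numbers $b_J$ with $e_J=v$. This completes the proof of Theorem~\ref{T:dynamical}.\qed

\section{The order of uniformity of a pattern}
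In this section we prove Theorem~\ref{T:several}. Let $W:=V\cup\{0\}$.

\subsection{Interpolation controls the averages}
The next result is an ergodic form of the true complexity theorem for translation invariant systems of linear forms. The finitary statement was conjectured by Gowers and Wolf \cite{GW} and proved by Green and Tao \cite{GT}, and the relevant orbits in nilmanifolds were described by Leibman \cite{L3}. We give a short proof of the form we need, using the commutator argument of \cite[Section~5.7]{Fr}.

\begin{proposition}\label{P:complexity}
Let $s\geq2$ and suppose that $V$ satisfies condition (ii) of Theorem~\ref{T:several}. Let $(X,\mu,T)$ be an ergodic system and let $f_v\in L^\infty(\mu)$, $v\in V$. If $\nnorm{f_v}_s=0$ for some $v\in V$, then
$$
\E_{n\in\Z^d}\prod_{v\in V}T^{v\cdot n}f_v=0.
$$
\end{proposition}

\begin{proof}
It suffices to show that $\int\bigotimes_{v\in W}f_v\,d\mu_W=0$ for every $f_0\in L^\infty(\mu)$. By \eqref{E:lift} and martingale convergence, we may replace the functions by their conditional expectations on a factor that is an ergodic nilsystem $G/\Gamma$. By Theorem~\ref{T:HK}, one of them has zero conditional expectation on $G/G_s\Gamma$. We use the following fact.

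\begin{claim*}
Let $(G/\Gamma,m,T)$ be an ergodic $r$-step nilsystem with $r\geq s$. Then $m_W$ is invariant under the action of $G_r$ on any single coordinate.
\end{claim*}

Granting the claim, we may average each function over the compact group $G_r/(G_r\cap\Gamma)$ without changing the integral. This replaces the functions by their conditional expectations on the $(r-1)$-step nilsystem $G/G_r\Gamma$. We repeat this until we reach $G/G_s\Gamma$, where one of the functions vanishes.

It remains to prove the claim. Let $T$ be the translation by $t$, and call a map $\ell\colon\Z^d\to\Z$ \emph{affine} if $\ell(v)=h+v\cdot n$ with $(h,n)\in\Z^{d+1}$. Let $Y$ be the orbit closure of the base point of $(G/\Gamma)^W$ under the elements $(t^{\ell(v)})_{v\in W}$, with $\ell$ affine. Let $H\subset G^W$ be the group given by Theorem~\ref{T:orbits}. As in the proof of Lemma~\ref{L:xi}, $m_W$ is the invariant measure on $Y$, so it is $H$-invariant. We first show:
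\begin{equation}\label{E:horizontal}
\text{for $g\in G$ and affine $\ell$, there is $\eta\in H$ with $\eta_v\equiv g^{\ell(v)}\bmod G_2$ for all $v\in W$.}
\end{equation}
For fixed $\ell$, the elements $g$ with this property form a subgroup, because $G/G_2$ is abelian. This subgroup contains $t$. So it suffices to treat $g=\exp\mathsf X$, with $\mathsf X$ in the Lie algebra of $G$.

Let $q$ be the projection of $G$ onto the compact abelian Lie group $G/G_2\Gamma$. By ergodicity, the powers of $q(t)$ are dense in this group. The image $q(H)$, with $q$ applied coordinatewise, is the projection of $Y$. So it is a closed subgroup, and it contains $(\kappa^{\ell(v)})_{v\in W}$ for every $\kappa\in G/G_2\Gamma$. The homomorphism $H\to q(H)$ is onto, hence it is onto at the level of Lie algebras. The kernel of the differential of $q$ is the Lie algebra of $G_2$. Therefore the Lie algebra of $H$ contains an element $\mathsf Y$ such that $\mathsf Y_v-\ell(v)\mathsf X$ lies in the Lie algebra of $G_2$ for every $v$. Taking $\eta=\exp\mathsf Y$ proves \eqref{E:horizontal}.

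In an $r$-step nilpotent group, the iterated commutator $[g_1,\dots,g_r]$ is multiplicative in each variable and depends only on the classes of the $g_j$ modulo $G_2$. Taking the commutator of $r$ elements given by \eqref{E:horizontal}, we get
$$
\big([g_1,\dots,g_r]^{\ell_1(v)\cdots\ell_r(v)}\big)_{v\in W}\in H
$$
for all $g_j\in G$ and all affine $\ell_j$. These commutators generate the abelian group $G_r$, and every monomial of degree at most $r$ is a product of $r$ affine maps. Hence $(u^{P(v)})_{v\in W}\in H$ for all $u\in G_r$ and all polynomials $P$ with integer coefficients and degree at most $r$.

Let $w\in W$. Since $r\geq s$, condition (ii) provides such a polynomial $P$ that vanishes on $W\setminus\{w\}$ but not at $w$. As $r\geq2$, the group $G_r$ is a connected abelian Lie group, so $u\mapsto u^{P(w)}$ maps it onto itself. This proves the claim.
\end{proof}

\subsection{Proof that (ii) implies (i)}
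Apply Lemma~\ref{L:correspondence} to the sets $A_v$. Write $\one_{E_v}=\delta_v+(\one_{E_v}-\delta_v)$ and expand the product that defines $\Lambda$. By Proposition~\ref{P:complexity},
$$
\Lambda=\prod_{v\in V}\delta_v>0\quad\text{almost everywhere}.
$$
Theorem~\ref{T:dynamical}(i) now gives pairwise disjoint infinite sets $B_1,\dots,B_d$ with $\mathbf B^{\oplus v}\subset A_v$ for every $v\in V$.\qed

\subsection{Proof that (i) implies (ii)}\label{SS:necessity}
This argument works for every $s\geq1$. Suppose that (ii) fails. Then there are integers $c_v$, $v\in W$, not all zero, such that
\begin{equation}\label{E:relation}
\sum_{v\in W}c_vP(v)=0\quad\text{for every polynomial $P$ of degree at most $s$}.
\end{equation}
Taking $P=1$, we see that $c_v\neq0$ for some $v\in V$. Choose $\beta_v\in\T$ with $\sum_{v\in V}c_v\beta_v=1/2$. Then choose arcs $I_v$ around $\beta_v$ so short that $\sum_{v\in V}c_vx_v$ is at distance at least $1/4$ from $0$ whenever $x_v\in I_v$ for all $v$. Let $\alpha$ be irrational and put
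$$
A_v:=\{n\in\N\colon n^s\alpha\in I_v\},\qquad v\in V.
$$

These sets are $U^s(\Phi)$-uniform for $\Phi_N=[N]$. Indeed, by Weyl's theorem they admit correlations and have density $|I_v|$. For $j\neq0$, the $s$-fold multiplicative derivative of $e^{2\pi ijn^s\alpha}$ is the constant $e^{2\pi ij\,s!\,h_1\cdots h_s\alpha}$, whose average over $h\in[H]^s$ tends to $0$. Uniformity follows by approximating $\one_{I_v}-|I_v|$ in $L^{2^s}(\T)$ by trigonometric polynomials without constant term.

Suppose that $B_1,\dots,B_d$ are as in (i). The \emph{type} of a finite set $D\subset B_1\cup\dots\cup B_d$ is the vector $(|D\cap B_i|)_{i\in[d]}$. Grouping the terms of the multinomial expansion according to the elements that occur in them, we can write
$$
\Big(\sum_{b\in F}b\Big)^s\alpha=\sum_{D\subset F,\ 1\leq|D|\leq s}\theta(D)
$$
for every finite set $F$, where $\theta(D)\in\T$ depends only on $D$.

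Let $\varepsilon>0$. By the product Ramsey theorem \cite{GRS}, there are arbitrarily large finite sets $B_i'\subset B_i$ and constants $\theta_u\in\T$ with the following property: if $D\subset\bigcup_iB_i'$ has type $u$ and $1\leq|D|\leq s$, then $\theta(D)$ is within $\varepsilon$ of $\theta_u$. For $v\in V$, let $n_v\in A_v$ be the sum of a subset of $\bigcup_iB_i'$ of type $v$. Then
$$
\sum_{v\in V}c_v\,n_v^s\alpha=\sum_{1\leq u_1+\dots+u_d\leq s}\ \Big(\sum_{v\in V}c_v\prod_{i=1}^d\binom{v_i}{u_i}\Big)\theta_u+O(\varepsilon),
$$
where the implied constant depends only on $V$ and the $c_v$. Each product of binomial coefficients is a polynomial in $v$ of degree at most $s$ that vanishes at $0$. So by \eqref{E:relation} the right side is $O(\varepsilon)$. For small $\varepsilon$ this contradicts the choice of the arcs, and the proof of Theorem~\ref{T:several} is complete.\qed

\begin{remark}
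If $c_0\neq0$, then $\sum_{v\in V}c_v\neq0$ and all the arcs can be taken equal. This happens when $d=1$ and $s=|V|-1$, since a non-zero relation \eqref{E:relation} must then involve all $s+2$ points of $W$. This proves the sharpness asserted after Theorem~\ref{T:one}.
\end{remark}

\end{document}
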